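\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dv}{\operatorname{div}}

\title[Exceptional rates for planar multipartite problems]{On Exceptional Rates for Random Euclidean Multipartite Problems in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
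\keywords{Euclidean functionals, minimum spanning tree, travelling salesperson problem, multi-marginal matching, geometric probability}

\begin{document}

\begin{abstract}
We consider $n$ uniform random points of $k$ colours in the unit square, to be partitioned at minimum cost into copies of finitely many coloured patterns. Costs are homogeneous of degree $p\ge1$. We prove that the optimal cost has the usual order $n^{1-p/2}$ or less if and only if the limiting proportions of the colours lie in the interior of the cone generated by the patterns. On a face of this cone the cost is asymptotic to $\beta n^{1-p/2}(\log n/4\pi)^{p/2}$, where $\beta$ is the value of a matrix-valued martingale control problem. We also determine the crossover between the two rates. As applications, we find the exact asymptotics of the bipartite travelling salesperson problem and of multi-marginal matching for all $p\ge 1$, and a phase transition for the bipartite minimum spanning tree with a degree bound.
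\end{abstract}
\maketitle

\section{Introduction}

Given $n$ independent uniform points in $[0,1]^2$, assign to each pair the $p$-th power of its distance. The cheapest tour, spanning tree or perfect matching then has cost of order $n^{1-p/2}$, as one would guess from the distance $n^{-1/2}$ between neighbours. Precise laws of large numbers go back to Beardwood, Halton and Hammersley \cite{BHH} and Steele \cite{Steele}, and are part of the theory of Euclidean functionals \cite{Yukich}.

If points are red or blue and only edges between different colours are allowed, this guess may fail. Ajtai, Koml\'os and Tusn\'ady \cite{AKT} found that the bipartite matching costs an additional factor $(\log n)^{p/2}$. For $p=2$ the limit constant was predicted in \cite{CLPS} and obtained in \cite{AST}. Building on \cite{AVT}, Armegioiu, Goldman, Grotto and Trevisan \cite{AGGT} recently obtained it for every $p\ge1$ on the flat torus. They express it as the value $\kappa_p$ of a martingale control problem, with $\kappa_2=1$ and, numerically, $\kappa_1\approx0.8523$.

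Much less is known for other planar problems. The general theories of Barthe and Bordenave \cite{BB} and of Goldman and Trevisan \cite{GT} include tours and bounded degree spanning trees, but they require respectively $p<d/2$ and dimension $d\ge3$. The bipartite tour with $p=2$ was reduced to the matching in \cite{CCDM}, so it has the exceptional rate. By contrast, Correddu and Trevisan \cite{CT} proved that the bipartite minimum spanning tree (MST) has the usual rate, although its maximum degree is unbounded. They point out that a degree bound equal to two essentially turns the tree into a tour, and they propose multipartite models as a further direction.

\vspace{1em}

This paper explains which planar problems have an exceptional rate, for any number of colours, and computes the limit constant. The rate is decided by the linear relations that a solution imposes among the numbers of points of each colour.

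\subsection*{Main results}
Our first result concerns trees and tours. Let $R^n$, $B^n$ be independent uniform samples in $[0,1]^2$, of sizes $n_R\le n_B$ with $n_R+n_B=n$. Write $\C^p_D(R^n,B^n)$ for the least value of $\sum_e|e|^p$ over bipartite spanning trees with all degrees at most $D$. Such trees exist if and only if the unused red degree
\[ \Delta_n=(D-1)n_R+1-n_B\]
is non-negative. Write $\C^p_{TSP}(R^n,B^n)$ for the analogous minimum over alternating Hamiltonian cycles.

\begin{theorem}\label{thm:trees}
Let $p\ge1$, $D\ge3$, $\Delta_n\ge0$ and $n_R/n\to\alpha_R\in[1/D,1/2]$.
\begin{enumerate}[i)]
\item If $\alpha_R>1/D$, then $\EE[\C^p_D(R^n,B^n)]$ is of order $n^{1-p/2}$.
\item If $\alpha_R=1/D$, then, with $\ell_n=\min\{\sqrt n,n/\Delta_n\}$,
\[ \frac{\C^p_D(R^n,B^n)}{n^{1-p/2}(\log \ell_n/2\pi)^{p/2}}\to D^{p-1}(D-1)^{1-p/2}\kappa_p\quad\text{in }L^1.\]
\item If $n_R=n_B$, then
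\[ \frac{\C^p_{TSP}(R^n,B^n)}{n^{1-p/2}(\log n/4\pi)^{p/2}}\to 2^p\kappa_p\quad\text{in }L^1.\]
\end{enumerate}
\end{theorem}

In ii) the length $\ell_n$ may diverge arbitrarily slowly. Thus the implicit constant in i) blows up like $|\log(\alpha_R-1/D)|^{p/2}$ as $\alpha_R\downarrow1/D$, with an explicit prefactor. By iii), the shortest alternating tour has length asymptotic to $\kappa_1\sqrt{n\log n/\pi}$. The proof is in Section~\ref{sec:trees}.

Theorem~\ref{thm:trees} follows from our second and main result, which needs some notation. Fix $k$ colours and $p\ge1$. A \emph{pattern} $H$ is a non-empty finite set of vertices $v$, with colours $a(v)\in\{1,\dots,k\}$, together with a cost $c_H(u)\ge0$ defined for positions $u=(u_v)_v$ in $\R^2$. We assume that
\begin{equation}\label{eq:hyp}
\begin{gathered}
c_H \text{ is even, translation invariant and homogeneous of degree $p$,}\\
c_H^{1/p}\text{ is Lipschitz},\qquad c_H(u)\ge C^{-1}\diam(u)^p.
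\end{gathered}
\end{equation}
The basic example is $\sum_e|e|^p$ over the edges of a connected coloured graph. The $p$-th power of the diameter or of the Steiner length is also allowed. Let $\ba_H\in\N^k$ count the vertices of each colour.

Fix a finite family $\cH$ of patterns. A \emph{tiling} of a coloured point set is a partition into \emph{tiles}, each of which is a colour preserving copy of some $H\in\cH$. We write $\C^p_\cH$ for the least total cost of a tiling. A tiling exists exactly when the vector of colour counts belongs to the semigroup generated by the $\ba_H$. We call such vectors \emph{feasible}, and denote by $K\subseteq\R^k$ the convex cone generated by the $\ba_H$.

Let $\alpha\in K$ be a probability vector with positive entries. Let $F$ be the smallest face of $K$ containing it, and set $m=k-\dim F$. Thus $m=0$ exactly when $\alpha$ is an interior point of $K$ in $\R^k$. If $m\ge1$, choose a matrix $P\in\R^{m\times k}$ with
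\[ \ker P=\operatorname{span}F,\qquad P\operatorname{diag}(\alpha)P^{\top}=I_m.\]
The rows of $P$ are conserved charges, in the sense that $P\ba_H=0$ whenever $\ba_H\in F$.

A \emph{mixture} is a finite family of weights $x_j>0$, patterns $H_j$ and positions $u_j$ with $\sum_jx_j\ba_{H_j}=\alpha$. Its cost is $\sum_jx_jc_{H_j}(u_j)$ and its \emph{flux} is $\sum_jx_j\sum_v \mathbf e_{a(v)}\otimes u_{j,v}\in\R^{k\times2}$, where $(\mathbf e_a)$ is the standard basis. For $J\in\R^{m\times2}$, set
\[ \Phi(J)=\inf\{\text{cost of a mixture} \,:\, P\cdot\text{flux}=J\}.\]

Finally, let $W$ be an $\R^m$-valued white noise on $[0,1]\times[0,\pi)$ with intensity $d\tau\,d\theta/\pi$, and let $e_\theta=(\cos\theta,\sin\theta)$. Let $\cG$ be the space of bounded random matrices of the form
\begin{equation}\label{eq:G} Y=\int_0^1\!\!\int_0^\pi \big(c(\tau,\theta)\,W(d\tau,d\theta)\big)\otimes e_\theta,\end{equation}
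with $c\in\R^{m\times m}$ square integrable and predictable in $\tau$. Let $G$ be the Gaussian matrix given by \eqref{eq:G} with $c=I_m$, and let $Y^\perp$ be $Y$ with its rows rotated by $\pi/2$. We define
\begin{equation}\label{eq:beta} \beta=\inf_{Y\in\cG}\EE\big[\Phi(G+Y^\perp)\big].\end{equation}
For $m=1$ and $\Phi(J)=|J|^p$, this is the constant $\kappa_p$. (The definition in \cite{AGGT} also allows an additive constant and a second noise. By symmetry and Jensen's inequality they do not change the infimum.)

\begin{theorem}\label{thm:main}
Consider $k$ independent uniform samples in $[0,1]^2$ with feasible sizes $\bn=(n_1,\dots,n_k)$, where $\sum_an_a=n$ and $\bn/n\to\alpha$.
\begin{enumerate}[i)]
\item If $m=0$, then $\EE[\C^p_\cH]=O(n^{1-p/2})$.
\item If $m\ge1$, then $\beta\in(0,\infty)$. Set $\delta_n=\dist(\bn/n,F)$, $\ell_n=\min\{\sqrt n,1/\delta_n\}$ and
\[ \Xi_n=\frac{\C^p_\cH}{n^{1-p/2}(\log\ell_n/2\pi)^{p/2}}.\]
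For every $\eta>0$, the probability that $\Xi_n<\beta-\eta$ tends to $0$. In particular, $\C^p_\cH/n^{1-p/2}\to\infty$ in probability.
\item Moreover, $\Xi_n\to\beta$ in $L^1$ in each of the following cases:
\begin{enumerate}[a)]
\item $\delta_n=O(n^{-1/2})$, for instance if $\bn\in F$;
\item the $\ba_H$ generate the group $\Z^k$ and $\dist(\bn/n,\partial K)\ge\delta_n^{1+o(1)}$. The last condition is then automatic if $m=1$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:main}. A single pattern with one vertex of each colour gives the multi-marginal matching problem, for which $m=k-1$ and case a) applies. For the barycentric cost $\sum_{a<b}|u_a-u_b|^2$ one finds $\Phi(J)=k|J|^2$. Then $Y=0$ is optimal in \eqref{eq:beta}, and $\beta=k(k-1)$. For $k=2$ we obtain the matching on the square.

The idea of reading the logarithm of the scale as a time, and the control problem for one charge, are due to \cite{AGGT}. Their proof uses Wiener chaos on the torus and a reduction to a $p$-Poisson equation, neither of which we use. With three or more colours the problem is not in general a linear program, and for $p=1$ a pointwise constraint on the gradient of a potential does not control large tiles. We build potentials square by square, in the spirit of \cite{AKT}, so that they are almost affine at every scale. The same construction provides both the competitors and the lower bounds. Since it is local, it also gives the crossover.

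\subsection*{Further questions and conjectures}
For $m\ge2$ we have no differential equation for $\beta$ comparable to the one solved in \cite{AGGT}. Our argument needs no regularity of the value function, and it provides none. We also leave open the case in which $\bn/n$ approaches different facets of $K$ at different exponents. For $p>1$ we expect \eqref{eq:beta} to hold with a number of constrained charges that increases with $\tau$. Finally, we do not prove almost sure convergence, nor the existence of a limit in part i) of either theorem.

\subsection*{Structure of the paper}
Section~\ref{sec:notation} contains facts about patterns, the dual of \eqref{eq:beta} and some standard estimates. In Section~\ref{sec:real} we realize elements of $\cG$ as gradients of functions built from the sample. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:trees} in Section~\ref{sec:trees}. A Fourier computation is postponed to Appendix~\ref{app}.

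\section{Notation and preliminary results}\label{sec:notation}

We write $Q_L=[0,L]^2$, and from now on we dilate the samples to $Q_{\sqrt n}$. This multiplies all costs by $n^{p/2}$. Constants may depend on $\cH$, $\alpha$ and $p$. By \eqref{eq:hyp}, $c_H(u)$ is comparable to $\diam(u)^p$. The equation $-\dv w=g$ on a square is always understood with zero normal flux, and row by row.

\subsection{Patterns and mixtures}
Let $\cH_F=\{H:\ba_H\in F\}$. There is a linear functional that is non-negative on $K$ and vanishes on $K$ exactly along $F$. It follows that mixtures only use patterns in $\cH_F$, and that a tiling with counts $N$ has at most
\begin{equation}\label{eq:off} C\dist(N,F)\end{equation}
tiles with pattern outside $\cH_F$. Since $\alpha$ is in the relative interior of $F$, it is a combination of all the $\ba_H$, $H\in\cH_F$, with positive coefficients. A tile is \emph{collapsed} if all its vertices coincide, in which case it costs nothing.

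\begin{lemma}\label{lem:semigroup}
Let $F'$ be a face of $K$, possibly $K$ itself. Suppose that $N\in F'$ belongs to the group generated by the $\ba_H\in F'$, and is at distance at least $C$ from the relative boundary of $F'$. Then $N$ belongs to the semigroup generated by the same vectors.
\end{lemma}
\begin{proof}
Only finitely many elements of the group have the form $\sum x_H\ba_H$ with $x_H\in[0,1)$. Choose an integer $A$ such that each of them is an integer combination with coefficients at least $-A$. If $C$ is large, then $N=\sum x_H\ba_H$ with all $x_H\ge A$. Split each $x_H$ into its integer and fractional parts.
\end{proof}

For $H\in\cH_F$, define the translation invariant dipole $d_H(u)=\sum_vP\mathbf e_{a(v)}\otimes u_v$, and set $c_H^*(h)=\sup_u\{h\cdot d_H(u)-c_H(u)\}$ for $h\in\R^{m\times2}$. Let $\Phi^*$ be the Legendre transform of $\Phi$.

\begin{lemma}\label{lem:Phi}
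Let $m\ge1$. The function $\Phi$ is convex, even, $p$-homogeneous and comparable to $|J|^p$. Moreover:
\begin{enumerate}[i)]
\item for all $J\in\R^{k\times2}$ and $\eta>0$, some mixture has flux $J$ and cost at most $\Phi(PJ)+\eta$;
\item if $p>1$, there is a locally bounded map $h\mapsto z(h)\in\R^k$ with $\alpha\cdot z(h)=\Phi^*(h)$ and $\ba_H\cdot z(h)\ge c_H^*(h)$ for all $H\in\cH_F$;
\item if $p=1$ and $\Phi^*(h)<\infty$, then $\Phi^*(h)=0$ and $c^*_H(h)=0$ for all $H\in\cH_F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Convex combinations of mixtures are mixtures, and positions can be multiplied by any real number. This gives convexity, evenness and homogeneity. Every colour occurs in $\cH_F$, so any flux can be produced by moving single vertices, and $\Phi$ is finite. The lower bound follows from $|d_H(u)|^p\le Cc_H(u)$ and Jensen's inequality, because $\sum_jx_j\le1$.

For i), fix a small $t>0$. Give weight $1-t$ to an almost optimal mixture for $PJ/(1-t)$, and weight $t$ to a mixture of collapsed tiles in which all of $\cH_F$ occurs. Translating the collapsed tiles adds to the flux, at no cost, any matrix with columns in $\ker P$.

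Finally, by definition,
\[ \Phi^*(h)=\sup\Big\{\sum_{H\in\cH_F}x_Hc_H^*(h)\,:\,x_H\ge0,\ \sum_{H\in\cH_F} x_H\ba_H=\alpha\Big\}.\]
If $p=1$, then $c_H^*\in\{0,\infty\}$, and all the $x_H$ can be taken positive. This gives iii). If $p>1$, the $c_H^*$ are finite and continuous, and ii) is linear programming duality. Indeed, a basic optimal solution $z$ is one of finitely many linear functions of $(c_H^*(h))_H$.
\end{proof}

\subsection{The control problem}
We identify $Y\in\cG$ with the continuous martingale $Y_\tau$ obtained by integrating \eqref{eq:G} up to time $\tau$. Since $e_\theta\cdot e_\theta^\perp=0$, we have $\EE[Y\cdot\tilde Y^\perp]=0$ for all $Y,\tilde Y\in\cG$.

\begin{lemma}\label{lem:dual}
We have $\beta\in(0,\infty)$. For every $\eta>0$ there is $Y\in\cG$, with values in a compact convex subset of the interior of $\{\Phi^*<\infty\}$, such that
\[ \EE[G\cdot Y-\Phi^*(Y)]\ge\beta-\eta.\]
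\end{lemma}
\begin{proof}
Clearly $\beta\le\EE[\Phi(G)]<\infty$. By orthogonality, $\beta\ge\EE[G\cdot Y-\Phi^*(Y)]$ for every $Y\in\cG$. This is positive if $Y$ is a small multiple of $G$ stopped at the unit sphere, because $\Phi^*(h)=o(|h|)$ near $0$.

The functional $X\mapsto\EE[\Phi(G+X)]$ is convex and continuous on $L^p$. By Fenchel--Rockafellar duality, there is $h\in L^{p'}$ such that
\[ \EE[G\cdot h-\Phi^*(h)]=\beta,\qquad \EE[h\cdot Y^\perp]=0\quad\text{for all }Y\in\cG.\]
Averaging $h(W)$ with $-h(-W)$, we may assume that $\EE[h]=0$. By martingale representation, $\EE[h\mid\mathcal F_\tau]=Y_\tau+\tilde Y_\tau^\perp$, where $Y$ and $\tilde Y$ are continuous local martingales of the form \eqref{eq:G}. Stop both at the first time $\sigma$ at which one of them has norm $A$. Then
\[ 0=\EE[h\cdot\tilde Y_\sigma^\perp]=\EE[|\tilde Y_\sigma|^2],\]
so $\tilde Y=0$. By Jensen's inequality, $\EE[\Phi^*(Y_\sigma)]\le\EE[\Phi^*(h)]$. Also $\EE[G\cdot Y_\sigma]\to\EE[G\cdot h]$ as $A\to\infty$. The set $\{\Phi^*<\infty\}$ is a closed convex neighbourhood of $0$, so $(1-t)Y_\sigma$ has the required properties for large $A$ and small $t$.
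\end{proof}

\subsection{Probabilistic estimates}
Let $W_p$ be the Wasserstein distance between measures of equal mass. We use two standard bounds. First, if $\nu$ is the counting measure of $N\ge2$ uniform points in $Q_r$, then \cite{AKT,Ledoux}
\begin{equation}\label{eq:akt} \EE\big[W_p^p(\nu,N/r^2)\big]\le CNr^p(\log N/N)^{p/2}.\end{equation}
Second, if $\rho$ and $\sigma$ are densities on a square, with $\sigma\ge c>0$ and $\rho-\sigma=-\dv E$, then \cite{Peyre,Ledoux}
\begin{equation}\label{eq:peyre} W_p(\rho,\sigma)\le p\,c^{1/p-1}\|E\|_{L^p}.\end{equation}
This is the Benamou--Brenier bound along the curve $(1-\tau)\sigma+\tau\rho\ge(1-\tau)c$.

We also use the following \emph{stopped partition} $\cP$ of $Q_{\sqrt n}$. Let $L_0$ be the side of some dyadic generation. Suppose that each dyadic square $Q$ is declared good or bad according to its colour counts, that $Q_{\sqrt n}$ is good, and that $Q$ is bad with probability at most $Ce^{-\vartheta|Q|}$. Starting from $Q_{\sqrt n}$, split a square whenever its side $\lambda(Q)$ exceeds $L_0$ and its four children are good. All the resulting squares are good, and those with side larger than $L_0$ have a bad child. Hence
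\begin{equation}\label{eq:stop}
\EE\Big[\sum_{Q\in\cP,\ \lambda(Q)>L_0}|Q|\lambda(Q)^p\Big]\le Cn\sum_{j\ge1}(2^jL_0)^p\exp(-\vartheta4^{j-1}L_0^2).
\end{equation}
Following Moore's closed version of the Hilbert curve \cite{Sagan}, we order $\cP$ cyclically so that consecutive squares touch.

\section{Martingales as gradients}\label{sec:real}

Let $m\ge1$. In this section, $\mu$ is the $\R^k$-valued counting measure of independent uniform samples in $Q_L$ with sizes $N\in\N^k$. Given an integer $M\ge 2$, set
\[ s=\frac{\log L}{2\pi},\qquad\lambda_i=LM^{-i},\qquad I=\max\{i:\lambda_i\ge(\log L)^2\},\qquad r=\lambda_I.\]
The squares of the grid with mesh $\lambda_i$ are said to have level $i$, and those of level $I$ are called \emph{cells}. Let $\mu^r$ be the density obtained by averaging $\mu$ on each cell. For random fields, $\|\cdot\|_q$ is the $L^q$ norm with respect to both the sample and an independent uniform point $x\in Q_L$.

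\begin{proposition}\label{prop:real}
Let $Y\in\cG$ take values in a compact convex subset of a bounded open convex set $\cO$. For all $\eta>0$ and $q>2$ there are $M$ and $\varepsilon>0$ with the following property. If $L\ge1/\varepsilon$ and $|N/L^2-\alpha|\le\varepsilon$, there exist fields $w,\bar w:Q_L\to\R^{k\times2}$ and $\varphi=\sum_{i<I}\varphi_i:Q_L\to\R^m$, depending only on $\mu^r$, such that:
\begin{enumerate}[a)]
\item $-\dv w=\mu^r-N/L^2$, the field $\bar w$ is constant on cells, and
\[ \|w\|_q\le C_q\sqrt s,\qquad \|w-\bar w\|_q\le\eta\sqrt s,\]
with $C_q$ independent of $\eta$;
\item $s^{-1/2}(Pw(x),\nabla\varphi(x))$ can be coupled with $(G,Y)$ so that their distance in $L^q$ is at most $\eta$;
\item each $\varphi_i$ is smooth and compactly supported in the interior of $Q_L$, and everywhere
\[ |D^j\varphi_i|\le s^{1/5}\lambda_i^{1-j}\quad(j=0,1,2),\qquad s^{-1/2}\sum_{i'\le i}\nabla\varphi_{i'}\in\cO.\]
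\end{enumerate}
\end{proposition}

The building block is the following lemma, proved in Appendix~\ref{app}. Let $\mathcal Z_M\subseteq L^2(Q_1)$ be the space of functions that have zero mean and are constant on the $M^2$ subsquares of side $1/M$. For $Z\in\mathcal Z_M$, let $\Gamma(Z)=\nabla v$, where $-\Delta v=Z$ with Neumann boundary conditions. By reflection and elliptic regularity, $\Gamma(Z)$ is bounded.

\begin{lemma}\label{lem:cell}
To every continuous $\pi$-periodic function $b$ one can associate linear maps $\Psi^b:\mathcal Z_M\to C_c^\infty((0,1)^2)$ with the following property. If $Z\in\mathcal Z_M$ is random and centred, with identity covariance, then as $M\to\infty$,
\begin{gather}
\frac{2\pi}{\log M}\int_{Q_1}\EE\big[\nabla\Psi^b(Z)\otimes\nabla\Psi^{b'}(Z)\big]\to\int_0^\pi b(\theta)b'(\theta)\,e_\theta\otimes e_\theta\,\frac{d\theta}\pi,\label{eq:cell1}\\
\int_{Q_1}\EE\big[|\Gamma(Z)-\nabla\Psi^1(Z)|^2\big]=o(\log M).\label{eq:cell2}
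\end{gather}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:real}]
We first fix $M$ and consider any sequence with $L\to\infty$ and $N/L^2\to\alpha$. We let $M\to\infty$ afterwards.

\emph{Step 1: the noise.} Let $Q$ have level $i<I$. On each child of $Q$, take the mean density of $\mu$ in that child minus the mean density in $Q$. Multiply this function by $\lambda_i$ and rescale $Q$ to $Q_1$, obtaining $Z_Q\in\mathcal Z_M^k$. Given the counts of level $i$, the counts in the children are multinomial. So the $k$ components of $Z_Q$ are conditionally independent and centred, and the $a$-th has covariance $\mu_a(Q)/|Q|$ times the identity. Every moment of $|Z_Q|$ is bounded by a constant depending on $M$.

Let $Q^i(x)$ be the square of level $i$ containing $x$, and let $y_i(x)\in Q_1$ be the relative position of $x$ in it. We define
\[ w(x)=\sum_{i<I}\Gamma(Z_{Q^i(x)})(y_i(x)),\qquad X^{b,L}_\tau(x)=s^{-1/2}\sum_{i<\tau I}\nabla\Psi^b(Z_{Q^i(x)})(y_i(x)),\]
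where $\Gamma$ and $\Psi^b$ act on each component. A telescoping sum gives $-\dv w=\mu^r-N/L^2$.

Given $x$, these are sums of martingale differences. The conditional covariance of the $i$-th term, in colour $a$, is $\mu_a(Q^i(x))/\lambda_i^2$ times a bounded function of $y_i(x)$. The first factor tends to $\alpha_a$ in every $L^q$, uniformly in $i$. The sequence $y_i(x)$ is an orbit of the ergodic map $y\mapsto My \bmod 1$, started from a uniform point. Hence the averages of the second factor converge to its integral over $Q_1$. Moreover $I/s\to2\pi/\log M$.

By the martingale invariance principle \cite[Theorem 7.1.4]{EK}, any finite family of the processes $PX^{b,L}$ converges in law to a Brownian motion. By \eqref{eq:cell1} and $P\operatorname{diag}(\alpha)P^\top=I_m$, the law of this limit converges as $M\to\infty$ to that of the family
\[ X^b_\tau=\int_0^\tau\!\!\int_0^\pi b(\theta)\,W(d\tau',d\theta)\otimes e_\theta.\]
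In the same way, the Burkholder--Rosenthal inequality \cite[Theorem 2.11]{HH} and Lemma~\ref{lem:cell} give, for every $q>2$,
\begin{equation}\label{eq:wX}
\limsup_{L\to\infty}\frac{\|w\|_q}{\sqrt s}\le C_q,\qquad\lim_{M\to\infty}\limsup_{L\to\infty}\Big\|\frac w{\sqrt s}-X^{1,L}_1\Big\|_q=0.
\end{equation}

The terms of level $i$ in $X^{b,L}$ have gradient at most $C_M|Z_Q|/\lambda_i$. Summing a geometric series, we see that the part of $X^{b,L}$ coming from levels less than $i$ oscillates on $Q^i(x)$ by $O(s^{-1/2})$ in every $L^q$. Therefore a) holds if $\bar w$ is the value of $\sqrt sX_1^{1,L}$ at the centre of each cell.

\emph{Step 2: the control.} The variables $X^b_{\tau'}$ with $\tau'\le\tau$ generate the filtration of $W$ at time $\tau$. By density of elementary integrands and Doob's inequality, $Y$ is approximated in $L^2$, uniformly in time, by finite sums
\[ Y'_\tau=\sum_{j,l}B_{jl}\big(X^{b_l}_{\tau_{j+1}\wedge\tau}-X^{b_l}_{\tau_j\wedge\tau}\big).\]
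Here each $B_{jl}\in\R^{m\times m}$ is a bounded continuous function of finitely many variables $X^b_{\tau'}$ with $\tau'\le\tau_j$.

Let $Q$ have level $i$, with $\tau_jI\le i<\tau_{j+1}I$. Let $B_{jl}(Q)$ be the same function of the variables $PX^{b,L}_{\tau'}$, evaluated at the centre of the ancestor of $Q$ of level $\lceil\tau_jI\rceil$. For $x\in Q$ set
\[ \varphi'_i(x)=\lambda_i\sum_lB_{jl}(Q)\,P\Psi^{b_l}(Z_Q)(y_i(x)).\]
By the oscillation bound, evaluating at $x$ instead of the centre changes the coefficients by $o(1)$ in probability. So Step 1 and the continuous mapping theorem show that
\[ \Big(s^{-1/2}Pw(x),\ \Big(s^{-1/2}\sum_{i<\tau I}\nabla\varphi'_i(x)\Big)_{\tau\le1}\Big)\]
converges in law to $(G,(Y'_\tau)_{\tau\le1})$, as $L\to\infty$ and then $M\to\infty$.

\emph{Step 3: stopping.} The martingale $Y_\tau$ stays in a compact convex subset of $\cO$, which contains $0$. Let $\cO'\subseteq\cO$ be a compact neighbourhood of that set. We define $\varphi_i$ by induction on $i$. On a square $Q$ of level $i$, put $\varphi_i=\varphi'_i$ if
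\[ |Z_Q|\le s^{1/10}\qquad\text{and}\qquad s^{-1/2}\sum_{i'<i}\nabla\varphi_{i'}(\text{centre of }Q)\in\cO'.\]
Otherwise put $\varphi_i=0$ on $Q$.

The bounds on $D^j\varphi_i$ hold for large $L$. They imply that $s^{-1/2}\sum_{i'<i}\nabla\varphi_{i'}$ oscillates by $O(s^{-3/10})$ on squares of level $i$, and that each level changes it by $O(s^{-3/10})$. Considering the last level at which a non-zero term was added at a given point, we get c).

By the moment bounds, the probability that $|Z_{Q^i(x)}|>s^{1/10}$ for some $i<I$ tends to $0$. If $Y'$ is close enough to $Y$, Step 2 shows that the second condition also holds along all the squares $Q^i(x)$, with probability as close to $1$ as we wish. On these events $\nabla\varphi(x)=\sum_i\nabla\varphi'_i(x)$. Thus the law of $s^{-1/2}(Pw(x),\nabla\varphi(x))$ can be made arbitrarily close to that of $(G,Y)$ in the weak topology. The second component is bounded, and the first is bounded in $L^{2q}$ by \eqref{eq:wX}. This gives b).
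\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We split the proof into two upper bounds and a lower bound. The first upper bound concerns a single square.

\begin{proposition}\label{prop:upper}
Let $m\ge1$. Consider independent uniform samples in $Q_L$ with feasible sizes $N$, where $L\to\infty$ and $N/L^2\to\alpha$. Then, with $s=\log L/2\pi$,
\[ \limsup\frac{\EE[\C^p_\cH]}{L^2s^{p/2}}\le\beta.\]
\end{proposition}
\begin{proof}
We construct a cheap tiling of an artificial point set, and then move its points to the sample. Fix a small $\eta>0$ and $Y\in\cG$ with $\EE[\Phi(G+Y^\perp)]\le\beta+\eta$. Let $\cO$ be a large ball. Constants $C$ below do not depend on $\eta$ or $Y$, while $C'$ may depend on both.

\emph{Step 1: the flux.} Apply Proposition~\ref{prop:real} with $q=2p+1$. Let $\Lambda$ be a right inverse of $P$, and set $J=w+\Lambda(\nabla\varphi)^\perp$. Then
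\begin{equation}\label{eq:divJ} -\dv J=\mu^r-N/L^2.\end{equation}
Moreover $PJ(x)/\sqrt s$ can be coupled with $G+Y^\perp$ within $C\eta$ in $L^q$. In particular $\|J\|_q\le C'\sqrt s$, and $\|J\|_p\le C\sqrt s$ because $\Phi$ is coercive.

By a) and c), $J$ is within $C\eta\sqrt s$ in $\|\cdot\|_q$ of a field constant on cells. We truncate and round that field, and set it to zero on the cells that touch $\partial Q_L$. This gives a field $\bar J$, constant on cells, such that $\bar J/\sqrt s$ takes values in a finite set independent of $L$ and
\begin{equation}\label{eq:Jbar} \|J-\bar J\|_p\le C\eta\sqrt s,\qquad\EE\big[\Phi(P\bar J(x)/\sqrt s)\big]\le\beta+C\eta.\end{equation}
For each value in the finite set, fix a mixture as in Lemma~\ref{lem:Phi}\,i). For the value $0$, choose one with all positions equal to $0$.

\emph{Step 2: artificial tiles.} Write $N=\sum_HX_H\ba_H$ with $X_H\in\N$. Enumerate the $\mathcal N=L^2/r^2$ cells so that consecutive ones share a side. Allot to the $i$-th cell
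\[ \lfloor iX_H/\mathcal N\rfloor-\lfloor(i-1)X_H/\mathcal N\rfloor\]
copies of $H$. By \eqref{eq:off}, the allotted patterns in $\cH_F$ have total composition $(\alpha+o(1))r^2$ in every cell.

We replace these patterns by others with the same total composition. If $(x_j,H_j,u_j)_j$ is the mixture attached to the cell, take $\lfloor(1-\eta)x_jr^2\rfloor$ tiles with pattern $H_j$ and shape $\sqrt su_j$. The remaining composition is $(\eta\alpha+o(1))r^2$. By Lemma~\ref{lem:semigroup}, it is the composition of a collection of patterns in $\cH_F$. These, and the allotted patterns outside $\cH_F$, are given shape $0$.

Each cell now has at most $C'$ classes of identical tiles. For a class with $t\ge1$ tiles, divide the cell into $t$ rectangles of equal area and bounded aspect ratio. Put one tile in each rectangle, with its vertices at the centre plus the shape. As $C'\sqrt s<r$, all vertices lie in $Q_L$. There are exactly $N$ of them, and by \eqref{eq:Jbar} the expected cost of the artificial tiling is at most
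\begin{equation}\label{eq:art} (\beta+C\eta)L^2s^{p/2}.\end{equation}

\emph{Step 3: the discrepancy.} Spread each artificial vertex uniformly over a square of small fixed side, and let $\rho$ be the resulting $\R^k$-valued density. We pass from the constant $N/L^2$ to $\rho$ in three moves, each of which adds minus the divergence of a field.

First, we give each cell its allotted composition, spread uniformly. The partial sums of the rounding errors are bounded. So this is done by a field of size $O(1/r)$ flowing between consecutive cells.

Second, for each class and each vertex of its pattern, we translate the corresponding uniform density on the cell by the position of that vertex in the shape. Translating a density $\sigma$ by $u$ adds $-\dv\int_0^1u\,\sigma(\cdot-\tau u)\,d\tau$. By the definition of the flux of a mixture, the sum $\tilde J$ of these fields equals $(1-\eta)\bar J+O(C'\sqrt s/r^2)$ at distance more than $C'\sqrt s$ from the grid lines. It is bounded by $C'\sqrt s$ everywhere. Since $\sqrt s/r\to0$, we get $\|\tilde J-J\|_p\le C\eta\sqrt s$ for large $L$.

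Third, we concentrate the unit mass of each translated rectangle on the small square at its centre. This is done by a bounded field supported in the rectangle. The rectangles overlap at most $C'$ times, so the sum of these fields is bounded by $C'$.

Together with \eqref{eq:divJ}, this gives $\rho-\mu^r=-\dv E$ with $\|E\|_p\le C\eta\sqrt s$.

\emph{Step 4: back to the sample.} Since $r\ge(\log L)^2$, Bernstein's inequality shows that $\alpha_a/2\le\mu^r_a\le2\alpha_a$ for all colours and cells, except with probability smaller than any power of $L$. On the exceptional event we bound $\C^p_\cH$ by $CL^{2+p}$. Otherwise, \eqref{eq:peyre} bounds $W_p(\rho_a,\mu^r_a)$, while \eqref{eq:akt}, applied in each cell given the counts, bounds $W_p(\mu^r_a,\mu_a)$. So the $p$-th power of the distance between the artificial vertices and the sample points of colour $a$ has mean at most
\[ CL^2\big(1+\eta^ps^{p/2}+(\log r)^{p/2}\big)\le C\eta^pL^2s^{p/2}.\]
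Both are counting measures of $N_a$ points, so this distance is attained by a bijection. Replacing the artificial vertices by their images gives a tiling of the sample. As $c_H^{1/p}$ is Lipschitz, Minkowski's inequality and \eqref{eq:art} yield
\[ \EE[\C^p_\cH]^{1/p}\le\big((\beta+C\eta)^{1/p}+C\eta\big)L^{2/p}s^{1/2}.\]
Letting $\eta\to0$ completes the proof.
\end{proof}

The next result shows that a small distance from $\partial K$ screens the fluctuations on large scales.

\begin{proposition}\label{prop:screen}
In the setting of Theorem~\ref{thm:main}, dilated to $Q_{\sqrt n}$, we have $\EE[\C^p_\cH]=O(n)$ if $m=0$. In the two cases of part iii), $\limsup\EE[\Xi_n]\le\beta$.
\end{proposition}
\begin{proof}
In case a) we have $\log\ell_n\sim\log\sqrt n$, and Proposition~\ref{prop:upper} applies with $L=\sqrt n$.

In case b), set $\delta=\dist(\bn/n,\partial K)\le\delta_n$, so that $\delta\to0$. If $\delta=0$ or $\delta^{-1}\log\delta^{-1}\ge\sqrt n$, then again $\log\ell_n\sim\log\sqrt n$. Otherwise choose a dyadic side $L_0$ within a factor $2$ of $\delta^{-1}\log\delta^{-1}$, so that $\log L_0\sim\log\ell_n$. Call a square $Q$ good if
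\begin{equation}\label{eq:good} \big|\mu(Q)-|Q|\bn/n\big|\le\delta|Q|/2.\end{equation}
By Bernstein's inequality we can use the stopped partition with $\vartheta=c\delta^2$. The counts in a good square of side at least $L_0$ are at distance at least $\delta L_0^2/2\to\infty$ from $\partial K$. They are feasible by Lemma~\ref{lem:semigroup}, so we can tile each $Q\in\cP$ separately.

If $\lambda(Q)>L_0$, any tiling of $Q$ costs at most $C|Q|\lambda(Q)^p$. Since $\vartheta L_0^2\ge c(\log L_0)^2$, these squares contribute $o(n)$ by \eqref{eq:stop}. Now condition on the counts in all the squares of side $L_0$, which determine $\cP$. The samples in these squares are then uniform, and in the good ones $\mu(Q)/L_0^2\to\alpha$ uniformly. Proposition~\ref{prop:upper} bounds their total expected cost by $(\beta+o(1))n(\log L_0/2\pi)^{p/2}$.

If $m=0$, we use \eqref{eq:good} with the constant $\delta=\dist(\alpha,\partial K)/2$, and we let $L_0$ be large but bounded. The group generated by the $\ba_H$ contains $g\Z^k$ for some integer $g$. Go through $\cP$ in order. From each square but the last, hand over to the next one fewer than $g$ of its own points of each colour, so that the counts it keeps belong to $g\Z^k$. The counts of the last square belong to the group because $\bn$ does. All these counts are feasible by Lemma~\ref{lem:semigroup}. Since consecutive squares touch, the resulting tiling costs at most $C\sum_{Q\in\cP}|Q|\lambda(Q)^p$. By \eqref{eq:stop}, this has mean $O(n)$.
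\end{proof}

\begin{proposition}\label{prop:lower}
If $m\ge1$ and $\eta>0$, the probability that $\Xi_n<\beta-\eta$ tends to $0$.
\end{proposition}
\begin{proof}
Take $Y$ from Lemma~\ref{lem:dual}, with $\eta/4$ in place of $\eta$. Choose $\cO$ as in Proposition~\ref{prop:real}, with closure in the interior of $\{\Phi^*<\infty\}$.

\emph{Step 1: the potential.} Divide $Q_{\sqrt n}$ into equal boxes of side $L\sim\ell_n/\log\ell_n$. Both $L$ and the number of boxes diverge, and $s=\log L/2\pi\sim\log\ell_n/2\pi$. Condition on the counts $N_B$ in the boxes $B$. In each box with $|N_B/L^2-\alpha|\le\varepsilon$, apply Proposition~\ref{prop:real} with $q=4$ and a small accuracy. In the other boxes, whose expected proportion tends to $0$, set $\varphi=0$. We obtain a function $\varphi$ on $Q_{\sqrt n}$ that satisfies c). Let $h(x)\in\cO$ be the value of $\nabla\varphi/\sqrt s$ at the centre of the cell containing $x$. It differs from $\nabla\varphi(x)/\sqrt s$ by $O(s^{-3/10})$.

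We have $|\varphi|\le Cs^{1/5}L$. For any $x$ and $\varrho>0$, set $h_{x,\varrho}=s^{-1/2}\sum_{i:\lambda_i\ge\varrho}\nabla\varphi_i(x)\in\cO$. Apply Taylor's formula to the levels with $\lambda_i\ge\varrho$, and the uniform bound to the others. This gives
\begin{equation}\label{eq:flat}
|\varphi(x')-\varphi(x)-\sqrt s\,h_{x,\varrho}(x'-x)|\le Cs^{1/5}\varrho\qquad\text{if }|x'-x|\le\varrho.
\end{equation}
If $\varrho\le r$, the same holds with $h(x)$ in place of $h_{x,\varrho}$.

\emph{Step 2: a single tile.} Let $z$ be as in Lemma~\ref{lem:Phi}\,ii) if $p>1$, and let $z=0$ if $p=1$. In both cases $\alpha\cdot z=\Phi^*$ on $\cO$. For a tile $T=(x_v)_v$ with pattern $H$, define
\[ A(T)=\sum_v\Big(\frac1sP\mathbf e_{a(v)}\cdot\varphi(x_v)-z_{a(v)}(h(x_v))\Big),\]
and write $u=(x_v/\sqrt s)_v$, so that $c_H(u)=c_H(T)/s^{p/2}$. If $H\in\cH_F$, then $\sum_vP\mathbf e_{a(v)}=0$. Hence \eqref{eq:flat}, with $x$ a vertex of $T$ and $\varrho=\diam(T)$, gives
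\begin{equation}\label{eq:tile}
\frac1s\sum_vP\mathbf e_{a(v)}\cdot\varphi(x_v)\le h_T\cdot d_H(u)+Cs^{-3/10}\diam(u)
\end{equation}
for some $h_T\in\cO$. If $T$ lies in one cell, we may take for $h_T$ the value of $h$ on that cell.

If $p=1$, Lemma~\ref{lem:Phi}\,iii) gives $h_T\cdot d_H(u)\le c_H(u)$. So $A(T)\le(1+o(1))c_H(u)$, whatever the size of $T$.

If $p>1$, then $A(T)\le C\diam(u)+C$. This is at most $c_H(u)$ when $\diam(u)$ exceeds a suitable constant $C_0$. If $\diam(u)\le C_0$ and $T$ lies in one cell, then \eqref{eq:tile} and Lemma~\ref{lem:Phi}\,ii) give $A(T)\le c_H(u)+o(1)$. The remaining tiles have $A(T)\le C$, and each contains a point within $C_0\sqrt s$ of the grid lines. The expected number of such points is $O(n\sqrt s/r)=o(n)$.

Finally, if $H\notin\cH_F$, then $A(T)\le CL$. By \eqref{eq:off} there are at most $C\delta_nn$ such tiles, and $\delta_nL\to0$.

\emph{Step 3: summation.} Summing over an optimal tiling, we find
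\begin{equation}\label{eq:sum}
(1+o(1))\frac{\C^p_\cH}{s^{p/2}}\ge\frac1s\int\varphi\cdot P\,d\mu-\int z(h)\cdot\mu^r\,dx-\mathcal E,
\end{equation}
where $\mathcal E$ denotes, here and below, a random variable with $\EE|\mathcal E|=o(n)$. Since $z(h)$ is bounded and $\mu^r\to\alpha$ in mean, the second integral is $\int\Phi^*(h)\,dx+\mathcal E$.

In the first integral we write, on each box,
\[ \mu=(\mu-\mu^r)+(\mu^r-N_B/L^2)+N_B/L^2.\]
The function $\varphi$ depends only on $\mu^r$, and oscillates by at most $Cr\sqrt s$ on a cell. So the integral against $\mu-\mu^r$ is centred given $\mu^r$, with variance at most $Cnr^2s=o(n^2s^2)$. Next, $P\alpha=0$ and $|P\bn|\le C\delta_nn$, so $\EE|PN_B|\le CL^2(\delta_n+1/L)\le CL$. The integrals against the constants $N_B/L^2$ therefore have total mean absolute value at most $Cs^{1/5}n$. In the middle term we integrate by parts, using a). The right-hand side of \eqref{eq:sum} becomes
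\[ \sum_BS_B-\mathcal E,\qquad S_B=\int_B\Big(\frac1s\nabla\varphi\cdot Pw-\Phi^*(h)\Big)dx,\]
where $S_B=0$ in the boxes in which we set $\varphi=0$.

Given the counts $N_B$, the $S_B$ are independent and $\EE[S_B^2]\le CL^4$. The function $\Phi^*$ is Lipschitz on $\cO$. So by b), if the accuracy was chosen small enough, the conditional mean of $S_B$ is at least $(\beta-\eta/2)L^2$ in every box where Proposition~\ref{prop:real} was applied. The number of boxes diverges, and Chebyshev's inequality completes the proof.
\end{proof}

Parts i) and ii) of Theorem~\ref{thm:main} follow from Proposition~\ref{prop:screen}, Lemma~\ref{lem:dual} and Proposition~\ref{prop:lower}. In part iii), Proposition~\ref{prop:lower} gives $\EE[(\beta-\Xi_n)_+]\to0$. Hence, by Proposition~\ref{prop:screen},
\[ \EE|\Xi_n-\beta|=\EE[\Xi_n]-\beta+2\EE[(\beta-\Xi_n)_+]\to0.\]
If $m=1$ and the $\ba_H$ generate $\Z^k$, then $F$ is a facet of the full-dimensional cone $K$, with $\alpha$ in its relative interior. So $\dist(\bn/n,\partial K)=\delta_n$ for large $n$, as claimed in b).

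\section{Proof of Theorem~\ref{thm:trees}}\label{sec:trees}

We continue to work in $Q_{\sqrt n}$. Let $S_j$ be the star with a red centre and $j$ blue leaves, with cost $\sum_e|e|^p$. For $D\ge2$, consider $\alpha=(1/D,1-1/D)$ and a family of stars whose largest member is $S_{D-1}$. Then $F$ is the ray through $(1,D-1)$, so $m=1$, and we may take $P=(D-1,-1)/\sqrt{D-1}$.

A mixture consists of copies of $S_{D-1}$ with total weight $1/D$. If its mean edge vector, oriented from blue to red, is $u$, then $P\cdot\text{flux}=\sqrt{D-1}\,u/D$. By Jensen's inequality its cost is at least $(D-1)|u|^p/D$, with equality when all edges equal $u$. Hence
\begin{equation}\label{eq:star} \Phi(J)=D^{p-1}(D-1)^{1-p/2}|J|^p,\qquad\beta=D^{p-1}(D-1)^{1-p/2}\kappa_p.\end{equation}

\subsection*{The usual rate}
Let $\alpha_R>1/D$. Each point is joined to a point of the other colour, whose distance is bounded below by a positive constant with probability at least $1/2$. This gives the lower bound of order $n$.

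For the upper bound, call a square good if its counts $N_R$, $N_B$ satisfy
\[ 1\le N_R\le(D-1)N_B,\qquad N_B\le(D-1)N_R,\qquad N_R+N_B\le2|Q|.\]
The limiting proportions satisfy the two ratio constraints strictly. So the stopped partition can be used with $\vartheta$ constant and $L_0$ bounded. Each $Q\in\cP$ carries a bipartite spanning tree with degrees at most $D$. Counting degrees shows that this tree has a red vertex and a blue vertex of degree less than $D$. Join such a red vertex in each square but the last to such a blue vertex in the next square. The resulting tree costs at most $C\sum_{Q\in\cP}|Q|\lambda(Q)^p$, which has mean $O(n)$ by \eqref{eq:stop}. This proves i).

\subsection*{The critical proportion}
Let $\alpha_R=1/D$, and let $y^*$ be the blue point with the last label. We apply Theorem~\ref{thm:main} to the other $n-1$ points, for which $\delta_n$ is comparable to $\Delta_n/n$. Both families
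\[ \cH_0=\{S_0,\dots,S_{D-1}\},\qquad\cH_1=\{S_1,\dots,S_{D-1}\}\]
generate $\Z^2$, and the counts are feasible for large $n$. So case b) applies to both, with the same constant \eqref{eq:star}.

Root any admissible tree at $y^*$. Each red vertex has at most $D-1$ children, and these stars tile the other points. Thus $\C_D^p\ge\C^p_{\cH_0}$.

Conversely, take an optimal tiling by $\cH_1$. We complete it to a tree by adding one edge at each red point and at most two at each blue point. Since $D\ge3$, this respects the degree bound. Fix a large $A$ and take the stopped partition with $L_0\in[A,2A)$. Here we call $Q$ good if its counts, ignoring $y^*$, satisfy
\[ |Q|/(2D)\le N_R<N_B\le2|Q|.\]
In each $Q\in\cP$, \emph{reserve} the centre of the cheapest star among those centred in $Q$.

Now examine the other red points one at a time. Join each to a blue point in the same square that lies in a different connected component and has not yet received a new edge, if there is such a point. Otherwise the red point \emph{fails}. At every stage the graph is a forest. Each component contains exactly one red point that has not received a new edge, which we call its root.

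At the end, each square still contains an unused blue point, because $N_B>N_R$. Such a point lies in the component of every failed point of that square. Distinct roots lie in distinct components, so each square has at most one failed point. We mark one blue point in each component. If the root is reserved, we mark a leaf of its star. If the root failed, we mark an unused blue point in its square.

List the components following the cyclic order of the squares of their roots, and end with a root in the square containing $y^*$. Join each root to the marked point of the next component, and join the last root to $y^*$. The result is an admissible spanning tree. The reserved star of $Q$ costs at most $2D/A^2$ times the total cost of the stars centred in $Q$. Therefore
\[ \C^p_D\le(1+CA^{-2})\,\C^p_{\cH_1}+C\sum_{Q\in\cP}|Q|\lambda(Q)^p.\]
For fixed $A$, the last sum has mean $O(n)$ by \eqref{eq:stop}, while $\ell_n\to\infty$. Letting $n\to\infty$ and then $A\to\infty$ proves ii).

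\subsection*{Tours}
We compare with the matching, as in \cite{CCDM}. Let $\C^p_{M}$ be the optimal cost for the family $\{S_1\}$. By case a) of Theorem~\ref{thm:main} and \eqref{eq:star} with $D=2$,
\[ \frac{\C^p_M}{n(\log n/4\pi)^{p/2}}\to2^{p-1}\kappa_p\quad\text{in }L^1.\]
An alternating cycle is the union of two perfect matchings, so $\C^p_{TSP}\ge2\C^p_M$.

Conversely, call a square good if it contains between $1$ and $2|Q|$ red points. Visiting the squares of $\cP$ in order, we obtain a cyclic enumeration $(x_i)$ of the red points for which $\Sigma=\sum_i|x_{i+1}-x_i|^p$ has mean $O(n)$. Let $y_i$ be the partner of $x_i$ in the optimal matching. The cycle $x_1,y_1,x_2,y_2,\dots$ costs at most
\[ \C^p_M+\big((\C^p_M)^{1/p}+\Sigma^{1/p}\big)^p\le(2+\eta)\C^p_M+C_\eta\Sigma\]
for every $\eta>0$. This proves iii).

\appendix
\section{Proof of Lemma~\ref{lem:cell}}\label{app}

Let $A=\log M$. Choose $\chi\in C_c^\infty((0,1)^2)$ with $0\le\chi\le1$ and $|\nabla\chi|\le C\sqrt A$, equal to $1$ at distance more than $A^{-1/2}$ from the boundary. Let $\theta_\xi$ be the angle of $\xi$, and set
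\[ \psi^b(y)=\sum_{\substack{\xi\in2\pi\Z^2\\ A\le|\xi|\le M/A}}\frac{b(\theta_\xi)}{|\xi|^2}\hat Z(\xi)e^{i\xi\cdot y},\qquad\Psi^b(Z)=\chi\psi^b.\]
This function is real because $b$ is $\pi$-periodic.

The frequencies in the sum are distinct modulo $2\pi M\Z^2$. So the coefficients $\hat Z(\xi)$ are uncorrelated, with $\EE|\hat Z(\xi)|^2=1+O(1/A)$. It follows that, for every $y$, we have $\EE[\psi^b(y)^2]=O(A^{-2})$ and
\[ \EE[\nabla\psi^b(y)\otimes\nabla\psi^{b'}(y)]=\frac{\log M}{2\pi}\Big(\int_0^\pi bb'\,e_\theta\otimes e_\theta\frac{d\theta}\pi+o(1)\Big),\]
by comparison of the lattice sum with an integral. Since $\nabla\Psi^b=\chi\nabla\psi^b+\psi^b\nabla\chi$ and $\int\chi^2\to1$, we obtain \eqref{eq:cell1}.

Next, $\EE[Z(y)\hat Z(\xi)]$ is the mean of $e^{-i\xi\cdot y'}$ over the subsquare containing $y$, which equals $e^{-i\xi\cdot y}(1+O(1/A))$. Hence
\begin{equation}\label{eq:pair} \EE\int\Gamma(Z)\cdot\nabla\Psi^1(Z)=\EE\int Z\,\Psi^1(Z)=(1+o(1))\frac{\log M}{2\pi}.\end{equation}
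Finally, let $(f_j)$ be the non-constant orthonormal Neumann eigenfunctions of $Q_1$. Their eigenvalues $\omega_j$ are the numbers $\pi^2|\xi|^2$ with $\xi\in\N^2\setminus\{0\}$. If $\Pi$ is the orthogonal projection on $\mathcal Z_M$, then
\begin{equation}\label{eq:neu}
\EE\int|\Gamma(Z)|^2=\sum_j\frac{\|\Pi f_j\|_{L^2}^2}{\omega_j}\le\sum_{\omega_j\le M^2}\frac1{\omega_j}+\frac{\operatorname{tr}\Pi}{M^2}=\frac{\log M}{2\pi}+O(1).
\end{equation}
Expanding the square in \eqref{eq:cell2}, and using \eqref{eq:cell1}, \eqref{eq:pair} and \eqref{eq:neu}, completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{AKT} M.~Ajtai, J.~Koml\'os and G.~Tusn\'ady, \emph{On optimal matchings}, Combinatorica 4 (1984), 259--264.
\bibitem{AST} L.~Ambrosio, F.~Stra and D.~Trevisan, \emph{A PDE approach to a 2-dimensional matching problem}, Probab. Theory Related Fields 173 (2019), 433--477.
\bibitem{AVT} L.~Ambrosio, F.~Vitillaro and D.~Trevisan, \emph{Sharp PDE estimates for random two-dimensional bipartite matching with power cost function}, arXiv:2405.09397.
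\bibitem{AGGT} V.~Armegioiu, M.~Goldman, F.~Grotto and D.~Trevisan, \emph{Exact asymptotics for the 2D Euclidean random matching problem}, arXiv:2609.08717.
\bibitem{BB} F.~Barthe and C.~Bordenave, \emph{Combinatorial optimization over two random point sets}, S\'eminaire de Probabilit\'es XLV, Springer, 2013, 483--535.
\bibitem{BHH} J.~Beardwood, J.~H.~Halton and J.~M.~Hammersley, \emph{The shortest path through many points}, Proc. Cambridge Philos. Soc. 55 (1959), 299--327.
\bibitem{CCDM} R.~Capelli, S.~Caracciolo, A.~Di~Gioacchino and E.~M.~Malatesta, \emph{Exact value for the average optimal cost of the bipartite traveling salesman and two-factor problems in two dimensions}, Phys. Rev. E 98 (2018), 030101.
\bibitem{CLPS} S.~Caracciolo, C.~Lucibello, G.~Parisi and G.~Sicuro, \emph{Scaling hypothesis for the Euclidean bipartite matching problem}, Phys. Rev. E 90 (2014), 012118.
\bibitem{CT} M.~Correddu and D.~Trevisan, \emph{On minimum spanning trees for random Euclidean bipartite graphs}, arXiv preprint, July 2021.
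\bibitem{EK} S.~N.~Ethier and T.~G.~Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.
\bibitem{GT} M.~Goldman and D.~Trevisan, \emph{Optimal transport methods for combinatorial optimization over two random point sets}, arXiv:2209.14615.
\bibitem{HH} P.~Hall and C.~C.~Heyde, \emph{Martingale Limit Theory and Its Application}, Academic Press, 1980.
\bibitem{Ledoux} M.~Ledoux, \emph{On optimal matching of Gaussian samples}, Zap. Nauchn. Sem. POMI 457 (2017), 226--264.
\bibitem{Peyre} R.~Peyre, \emph{Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance}, ESAIM Control Optim. Calc. Var. 24 (2018), 1489--1501.
\bibitem{Sagan} H.~Sagan, \emph{Space-Filling Curves}, Springer, 1994.
\bibitem{Steele} J.~M.~Steele, \emph{Growth rates of Euclidean minimal spanning trees with power weighted edges}, Ann. Probab. 16 (1988), 1767--1787.
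\bibitem{Yukich} J.~E.~Yukich, \emph{Probability Theory of Classical Euclidean Optimization Problems}, Lecture Notes in Math. 1675, Springer, 1998.
\end{thebibliography}

\end{document}
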